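\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\times}
\newcommand{\del}{\partial}
\newcommand{\lk}{\operatorname{lk}}
\newcommand*\sm[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand*\mat[1]{\begin{pmatrix}#1\end{pmatrix}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\title{On twist-spinning and Stein rational balls smoothly embedded in $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lisca and Parma found a two-parameter family of Stein rational homology balls which embed in $\CP^2$ smoothly but not symplectically. We give a short proof of their theorem. The embeddings are built directly from the $2$-twist spins of the $(2,m)$ torus knots, without Kirby calculus.
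\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{s:intro}

For coprime integers $p>q\geq 1$, denote by $B_{p,q}$ the Milnor fibre of the Wahl singularity $\frac1{p^2}(1,pq-1)$. It is a Stein rational homology ball bounded by $L(p^2,pq-1)$. Evans and Smith~\cite{ES18} used holomorphic curves to determine which of these balls embed symplectically in $\CP^2$. They found that $p$ has to be a Markov number and a divisor of $q^2+9$.

The smooth problem has more solutions. The first ones were given by Owens~\cite{Ow20}, with $p$ and $q$ consecutive odd-indexed Fibonacci numbers. Lisca and Parma~\cite{LP22} placed his examples in a two-parameter family, and larger families were later obtained in~\cite{HD1,HD2,GO25}. In these four papers one writes down a closed handlebody containing the ball, and recognizes it as the projective plane by an inductive sequence of handle slides. The purpose of this paper is to prove the theorem of~\cite{LP22} by a construction that takes place in $\CP^2$ from the outset.

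We keep the notation of~\cite{LP22}. For a string $s=(a_1,\ldots,a_n)$ of integers $a_i\geq 2$, let $[s]=a_1-1/(a_2-\cdots-1/a_n)$. If $[s]=c/d$ in lowest terms, the linear plumbing with weights $s$ has boundary $L(s)=L(c,c-d)$. For $k\geq -1$ and $m\geq 1$ set
\[
s_{k,m}=\bigl(2,(2^{[m-1]},m+2)^{[k+1]},2,2,(2^{[m-1]},m+2)^{[k+1]}\bigr),
\]
where the exponent $[n]$ stands for $n$ repetitions. Lemma~\ref{l:pq} below gives explicit $p$ and $q$ with $L(s_{k,m})=L(p^2,pq-1)$, and $B(s_{k,m})$ is by definition the ball $B_{p,q}$.

\begin{thm}[Lisca--Parma~\cite{LP22}]\label{t:main}
Suppose that $m\geq 1$ is odd and $k\geq -1$.
\begin{enumerate}
\item[(1)] There is a smooth, orientation-preserving embedding $B(s_{k,m})\subset\CP^2$.
\item[(2)] If $k\geq 0$, there is no symplectic embedding $B(s_{k,m})\subset\CP^2$.
\end{enumerate}
\end{thm}

To embed $B_{p,q}$ it is enough to find a one-holed torus $F$ and two suitable curves on it which bound disks with framings $0$ and $-1$. For odd $m$, Zeeman's twist-spinning~\cite{Ze65} embeds $Y=L(m,1)\#-L(m,1)$ in $S^4$. We observe that $Y$ has an open book whose page $F$ is a one-holed torus, and that two curves on $F$ bound $(-1)$-framed disks on opposite sides of $Y$. Applying the monodromy $k+1$ times to the first curve does not change its isotopy class in $Y$. Summing the second disk with $\CP^1\subset\CP^2$ changes its framing to $0$. This proves Part~(1).

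\begin{rmk}\label{r:m=1}
In Owens' case $m=1$, the manifold $Y$ is the equator of $S^4$, the surface $F$ is the fibre of the figure-eight knot, and all the curves involved are unknots. The occurrence of Fibonacci numbers among the unknotted curves on this surface is known~\cite{DKSTT}.
\end{rmk}

For Part~(2) we only need the condition $p\mid q^2+9$. A proof of it without holomorphic curves was given in~\cite{LP24}, by computing in the intersection lattice of the resolution. We obtain it in a few lines from two intersection numbers modulo $p$. The cycle we use and its Chern number already appear in~\cite[\S2]{ES18}.

Section~\ref{s:prelim} contains two facts about $B_{p,q}$ and two classical facts about open books. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}.

\section{Rational balls and open books}\label{s:prelim}

We use the standard model of $B_{p,q}$, see~\cite{LM14} and~\cite[\S2.1]{ES18}. Let $M$ be the quotient of the surface $\{xy=1-z^p\}\subset\C^3$ by the free action $(x,y,z)\mapsto(\zeta x,\zeta^{-1}y,\zeta^qz)$ of the $p$-th roots of unity. For $t>0$, let $\Pi_t\subset M$ be the image of the disk $\{y=t\bar x,\ 0\leq z\leq 1\}$. Then $B_{p,q}\subset M$ is a compact Stein domain which is a regular neighborhood of the \emph{pinwheel} $\Pi_1$.

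Let $D$ be a disk in an oriented $4$-manifold which meets a surface $F$ along $\del D$ and is normal to $F$ there. The \emph{framing} $e(D)$ is the intersection number of $D$ with a perturbed copy whose boundary is parallel to $\del D$ in $F$.

\begin{lemma}\label{l:recognize}
Let $V$ be a solid torus in an oriented $4$-manifold, with longitude $\ell$ and meridian $\mu$. Let $D$ be a disk with $D\cap V=\del D\subset\del V$, which leaves $V$ in the outward direction. If $[\del D]=p\ell\pm q\mu$ and $e(D)=-1$, then a regular neighborhood of $V\cup D$ is orientation-preserving diffeomorphic to $B_{p,q}$.
\end{lemma}

\begin{proof}
The neighborhood is $V\x[-1,1]$ with a $2$-handle attached along $\del D\x\{0\}$, with framing $-1$ relative to $\del V\x\{0\}$. Reflecting the meridian disk of $V$ changes the sign of $q$, and reflecting $[-1,1]$ reverses the orientation of $V\x[-1,1]$. So the oriented diffeomorphism type depends only on $(p,q)$.

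This is the usual handle decomposition of $B_{p,q}$~\cite[\S3.2]{LM14}. Indeed, $z$ is a Lefschetz fibration on $\{xy=1-z^p\}$ with annular fibres and one node over each $p$-th root of unity. Writing $\omega=x/|x|$, the coordinates $(\omega^p,\omega^{-q}z,\log|x|)$ identify the part of $M$ where $|z|\leq\frac12$ with $S^1\x D^2\x\R$. The $p$ Lefschetz handles descend to a single handle, attached with relative framing $-1$ along a $(p,-q)$ curve.
\end{proof}

\begin{lemma}[cf.~\cite{ES18,LP24}]\label{l:chern}
If $B_{p,q}$ embeds symplectically in $\CP^2$, then $p$ divides $q^2+9$.
\end{lemma}

\begin{proof}
The boundary of the disk defining $\Pi_t$ wraps $p$ times around a circle in $M$. Hence the $\Pi_t$ are cycles modulo $p$, and for $t$ near $1$ they represent one class $\Pi\in H_2(B_{p,q};\Z/p)$. If $t\neq1$, then $\Pi_t$ meets $\Pi_1$ only at the image of $(0,0,1)$. There $(x,y)$ are complex coordinates, and the planes $y=\bar x$ and $y=t\bar x$ intersect negatively. Thus $\Pi\cdot\Pi=-1$.

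The form $dx\wedge dz/x=-dx\wedge dy/(pz^{p-1})$ is holomorphic and nowhere zero on $\{xy=1-z^p\}$, and the action multiplies it by $\zeta^q$. Dividing it by $x^q$ gives a meromorphic $2$-form on $M$ without zeros, and with a pole of order $q$ along the image of $\{x=0\}$. This curve meets $\Pi_1$ once, transversely, so $\langle c_1,\Pi\rangle=\pm q$.

A symplectic embedding preserves the orientation and $c_1$. If it sends $\Pi$ to $d[\CP^1]$, then $d^2\equiv-1$ and $3d\equiv\pm q \bmod p$. Therefore $q^2\equiv-9 \bmod p$.
\end{proof}

The next result is the case of two twists in Zeeman's fibration theorem. We recall its short proof; see~\cite{FO15} for a modern account.

\begin{thm}[Zeeman~\cite{Ze65}]\label{t:zeeman}
Let $L$ be the double cover of $S^3$ branched along a knot $J$, with covering involution $\iota$. Let $L^\circ$ be the complement of a small invariant open ball about a fixed point of $\iota$. Then $S^4$ has an open book with page $L^\circ$ whose monodromy is isotopic to $\iota$, by an isotopy which may move $\del L^\circ$.
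\end{thm}

\begin{proof}
Let $\alpha\subset D^3\subset\C\x\R$ be a proper arc of knot type $J$ which follows the $\R$-axis near $\del D^3$. Since a meridian generates $H_1(D^3\setminus\alpha)\cong\Z$, there is a smooth function $g\colon D^3\to\C$ which vanishes only on $\alpha$, does so transversely, and satisfies $g(w,t)=w$ near $\del D^3$. On the unit sphere $S^4\subset\C\x\R\x\C$ define
\[
G(w,t,\xi)=\omega^2g(\omega^{-2}w,t),\qquad \omega=\xi/|\xi|.
\]
Near $\xi=0$ we have $G=w$. So $G$ is smooth, and $0$ is a regular value. The circle action $\lambda\cdot(w,t,\xi)=(\lambda^2w,t,\lambda\xi)$ multiplies $G$ by $\lambda^2$. Hence $\arg G$ is an open book, whose monodromy is isotopic to the action of $-1$.

Away from $\xi=0$, use the coordinates $u=(\omega^{-2}w,t)$ and $\omega$. The page $\{G\geq0\}$ becomes $\{\omega^2g(u)\geq0\}$. This is the double cover of the exterior of $\alpha$, and $-1$ acts as the deck transformation. Near $\xi=0$ the page is the product of an arc with a disk in the $\xi$-plane. This is a $2$-handle attached along the preimage of a meridian, and $-1$ rotates the disk. The union of the two pieces is $(L^\circ,\iota)$.
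\end{proof}

Finally, we need the plumbing construction for open books. It is due to Stallings~\cite{St78}; for arbitrary $3$-manifolds see~\cite[Theorem~2.17]{Et06} or~\cite{OP16}.

\begin{thm}[Stallings]\label{t:plumbing}
Let $S$ be the summing sphere of $Y=Y_1\#Y_2$. Let $A_1$ and $A_2$ be annuli which are pages of open books on $Y_1$ and $Y_2$, and which lie on the respective sides of $S$. Suppose that both meet $S$ in the same square $R$, that $R$ is a neighborhood of a spanning arc in each, and that their cores cross once in $R$. Then $A_1\cup A_2$ is a page of an open book on $Y$, whose monodromy is the composition of the two monodromies, each extended by the identity.
\end{thm}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We begin by computing $p$ and $q$. Put
\[
U=\mat{1&1\\0&1},\qquad T=\mat{1&0\\1&1},\qquad \Phi=T^mU^m=\mat{1&m\\m&m^2+1},
\]
and define coprime positive integers $q$ and $r$, and their sum $p$, by
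\begin{equation}\label{e:pq}
\mat{q\\r}=\Phi^{k+1}\mat{1\\1},\qquad p=q+r.
\end{equation}

\begin{lemma}\label{l:pq}
We have $L(s_{k,m})=L(p^2,pq-1)$, and $p$ divides $q^2+1$.
\end{lemma}

\begin{proof}
The matrix $\Phi^{k+1}$ is symmetric and has determinant $1$. Writing it as $\sm{\alpha&\beta\\\beta&\delta}$, we have $q=\alpha+\beta$ and $r=\beta+\delta$, so
\begin{equation}\label{e:rot}
\Phi^{k+1}\mat{-r\\q}=\mat{-1\\1}.
\end{equation}
Since $-r\equiv q \bmod p$, the first row gives $q^2\equiv-1 \bmod p$.

Encode a string $s$ by the primitive vector $\sm{u\\v}$ such that $[s]=(u+v)/v$, and the empty string by $\sm{1\\0}$. Adding an entry $c$ at the front of the string multiplies the vector by $U^{c-2}T$. The block $(2,(2^{[m-1]},m+2)^{[k+1]})$ therefore acts by $T(T^{m-1}U^mT)^{k+1}=\Phi^{k+1}T$. The string $s_{k,m}$ consists of two such blocks separated by a $2$. By~\eqref{e:pq} and~\eqref{e:rot}, its vector is
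\[
\Phi^{k+1}T^2\Phi^{k+1}T\mat{1\\0}=\Phi^{k+1}\mat{q\\2q+r}
=\Phi^{k+1}\left(p\mat{1\\1}+\mat{-r\\q}\right)=\mat{pq-1\\pr+1}.
\]
Thus $[s_{k,m}]=p^2/(pr+1)$, and $p^2-(pr+1)=pq-1$.
\end{proof}

The following proposition is the heart of the proof. It does not involve $k$.

\begin{prop}\label{p:disks}
Let $m\geq1$ be odd. There are a $3$-manifold $Y\subset S^4$, an open book on $Y$ whose page $F$ is a one-holed torus, and a basis $a,b$ of $H_1(F)$ such that:
\begin{enumerate}
\item[(1)] there are simple closed curves $c_\pm\subset F$ in the classes $a\pm b$ which bound disks $D_\pm$ on opposite sides of $Y$;
\item[(2)] $e(D_+)=e(D_-)=-1$;
\item[(3)] the monodromy acts on $H_1(F)$ by $\Phi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J$ be the closure of the $2$-braid $\sigma^m$. It is a knot because $m$ is odd, and its double branched cover $L$ is the lens space $\pm L(m,1)$. The disks spanning the braid axis lift to an open book on $L$. Its page $A$ is an annulus, and its monodromy is the $m$-th power of a Dehn twist. An arc joining the two branch points of a disk lifts to a core $K$ of $A$, which $\iota$ reverses. Form $L^\circ$ by removing a small ball about one of the two fixed points on $K$, and orient the arc $\kappa=K\cap L^\circ$. Then $\iota(\kappa)=-\kappa$.

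Let $Y$ be the union of two opposite pages of the open book of Theorem~\ref{t:zeeman}. It cuts $S^4$ into two pieces $W_0$ and $W_1$. Each of them retracts onto a page, so it is a rational homology ball. Pushing the first page across $W_0$ onto the second identifies $Y$ with the double of $L^\circ$ along the binding $S=\del L^\circ$. Thus $Y=L\#-L$.

We now construct $F$. Narrow $A$ until it meets the removed ball in a thin strip, and push this strip onto $S$, keeping its ends fixed. We get an annulus $A_1$ in the first copy of $L^\circ$ which meets $S$ in a square $R$. Its core $a$ consists of $\kappa$ and an arc across $R$. Take the mirror image of $A_1$ in the second copy, and turn it near $S$ through a right angle about the centre of $R$. Call the result $A_2$, and its core $b$. By Theorem~\ref{t:plumbing}, the one-holed torus $F=A_1\cup A_2$ is a page of an open book on $Y$. Its monodromy is the composition of $\tau_a^{\pm m}$ and $\tau_b^{\mp m}$, where $\tau$ denotes a right-handed Dehn twist. Let $c_\pm$ be the two resolutions of the crossing of $a$ and $b$, with classes $a\pm b$.

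\smallskip
(1) Let $\kappa_1$ and $\kappa_2$ be oriented proper arcs in $L^\circ$. Slide their ends on $S$ until the initial points agree and the final points agree. Placing $\kappa_1$ in the first copy of $L^\circ$ and $\kappa_2$ in the second gives a knot $\kappa_1*\kappa_2\subset Y$. Its isotopy class depends only on the isotopy classes of the two arcs, with ends free to move on $S$. Indeed, isotopies of the two arcs move the ends along two paths in the space of ordered pairs of distinct points of $S$. This space is homotopy equivalent to $S^2$, so the paths are homotopic, and the homotopy can be inserted in a collar of $S$.

Pushing $\kappa$ across $W_0$, with its ends fixed, sweeps out a disk bounded by $\kappa*\kappa$. Pushing it on across $W_1$ brings it back to the first page as an arc isotopic to $\iota(\kappa)=-\kappa$. Hence $(-\kappa)*\kappa$ bounds a disk in $W_1$.

Each of $c_\pm$ consists of an arc isotopic to $\kappa$ in each copy of $L^\circ$, together with two disjoint arcs in $R$ joining their ends. The two resolutions match the ends in the two possible ways. So $c_+$ and $c_-$ are isotopic, in some order, to $\kappa*\kappa$ and $(-\kappa)*\kappa$. This proves~(1).

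\smallskip
(2) Let $\theta(u,v)=\lk(u,v^+)$ be the rational Seifert form of $F\subset Y$, where $v^+$ is the positive push-off. By mirror symmetry, $\theta(b,b)=-\theta(a,a)$. One of the two push-offs of $a$ is separated from $b$ by a sphere parallel to $S$, so one of $\theta(a,b)$ and $\theta(b,a)$ vanishes. These two numbers differ by $a\cdot b=\pm1$, so their sum is some $\epsilon\in\{\pm1\}$. Therefore
\[
\theta(a+b,a+b)=\epsilon,\qquad \theta(a-b,a-b)=-\epsilon.
\]
The framing of a disk in a rational homology ball $W$ is the linking number in $\del W$ of its boundary with the parallel copy. Since $W_0$ and $W_1$ induce opposite orientations on $Y$, we get $e(D_+)=e(D_-)=\pm1$. After applying a reflection of $S^4$ if necessary, the common value is $-1$.

\smallskip
(3) In the basis $a,b$, the maps $\tau_a^{\pm m}$ and $\tau_b^{\mp m}$ act by $U^{\eta m}$ and $T^{\eta m}$, for one and the same sign $\eta$. Reversing $b$ changes $\eta$, and exchanging $a$ with $b$ exchanges $U$ with $T$. These operations at most interchange the unoriented curves $c_\pm$, so they preserve (1) and (2). We may thus arrange that the monodromy acts by $T^mU^m=\Phi$.
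\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:pq}, $B(s_{k,m})=B_{p,q}$ with $p$ and $q$ as in~\eqref{e:pq}.

(1) Take the data of Proposition~\ref{p:disks}, and let $\gamma\subset F$ be the image of $c_+$ under the $(k+1)$-st power of the monodromy. Then
\[
[\gamma]=qa+rb=pb+q(a-b).
\]
Carrying $c_+$ around the open book $k+1$ times is an isotopy from $c_+$ to $\gamma$ in $Y$, which respects the page framings. Adding its trace to $D_+$ in a collar of $Y$, we get a disk $D$ on the same side of $Y$ as $D_+$, with $\del D=\gamma$ and $e(D)=-1$.

Form the connected sum of pairs $(S^4,D_-)\#(\CP^2,\CP^1)$ at an interior point of $D_-$. The ambient manifold is now $\CP^2$, and $D_-$ has become a disk $E$ with $e(E)=-1+1=0$.

Choose a collar $Y\x[0,1]$ of $Y=Y\x\{0\}$ on the side of $E$, which meets $E$ in $c_-\x[0,1]$. Since $e(E)=0$, the rest of $E$ thickens to a $3$-dimensional $2$-handle attached to $F\x[0,1]$ along $c_-\x\{1\}$. Let $V$ be the union of $F\x[0,1]$ and this handle. As $c_-$ is nonseparating in $F$, the handle cancels one of the two $1$-handles of $F\x[0,1]$. So $V$ is a solid torus with $F\subset\del V$, with meridian $a-b$ and longitude $b$. The disk $D$ lies on the other side of $Y$. It therefore meets $V$ only along $\gamma$, and leaves $V$ in the outward direction. By Lemma~\ref{l:recognize}, a regular neighborhood of $V\cup D$ in $\CP^2$ is $B_{p,q}$.

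(2) If $B_{p,q}$ embeds symplectically, Lemmas~\ref{l:chern} and~\ref{l:pq} show that $p$ divides both $q^2+9$ and $q^2+1$. Then $p$ divides $8$, and since $4\nmid q^2+1$ we get $p\leq2$. But~\eqref{e:pq} gives $p\geq5$ when $k\geq0$.
\end{proof}

\begin{rmk}\label{r:bar}
The same tools show that $B_{p,q}$ embeds in $\overline{\CP}{}^2$ for every odd $p$, which is part of~\cite[Corollary~2]{GO25}. A lens space of odd order is the double cover of a two-bridge knot, so by Theorem~\ref{t:zeeman} it embeds in $S^4$ after being punctured. Hence $S^4$ contains a solid torus together with a $0$-framed disk bounded by a $(p,q)$ curve. Sum this disk with a line in $\overline{\CP}{}^2$ and apply Lemma~\ref{l:recognize}.
\end{rmk}

\end{document}
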